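# Colouring digraphs with Δ − b colours: a linear threshold and bounded out-degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kawarabayashi and Picasarri-Arrieta proved that a digraph with maximum geometric-mean degree $\Delta$ and biclique number at most $\Delta-2b$ has dichromatic number at most $\Delta-b$, provided that $\Delta\ge\Delta_b$. Their proof needs $\Delta_b\ge 2^{\Omega(b^2)}$. We show that $\Delta_b=O(b)$ suffices, which is the optimal order. We prove the same result when only the out-degrees are bounded, and we identify the unique obstruction when the biclique number is $\Delta-2b+1$. In particular, oriented graphs of large maximum out-degree $\Delta$ have dichromatic number at most $(1-\varepsilon)\Delta$, which solves a problem of the same authors.

## 1. Introduction

Digraphs are finite and have no loops or parallel arcs. A *digon* is a pair of opposite arcs. A vertex set is *acyclic* if it induces no directed cycle. The *dichromatic number* $\vec\chi(D)$ is the least number of acyclic sets that partition $V(D)$. A *biclique* is a set of vertices pairwise joined by digons, and $\omega(D)$ is the largest size of a biclique. Put
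$$\Delta^+(D)=\max_v d^+(v),\qquad \tilde\Delta(D)=\max_v\sqrt{d^+(v)d^-(v)},\qquad \Delta_{\min}(D)=\max_v\min\{d^+(v),d^-(v)\}.$$
Greedy colouring gives $\vec\chi\le\Delta_{\min}+1$. Neither of $\Delta^+$ and $\tilde\Delta$ is bounded by a function of the other.

### Previous results

Reed [12] proved that a graph of maximum degree $\Delta$ and clique number at most $\Delta-2b$ is $(\Delta-b)$-colourable once $\Delta$ exceeds a linear function of $b$. For digraphs, Kawarabayashi and Picasarri-Arrieta [7] conjectured that $\vec\chi\le\lceil(\tilde\Delta+1+\omega)/2\rceil$. To my knowledge, the best results in this direction are the following.

* There is $\varepsilon>0$ with $\vec\chi\le\lceil(1-\varepsilon)(\tilde\Delta+1)+\varepsilon\omega\rceil$ [7].
* If $\tilde\Delta\ge\Delta_b$ and $\omega\le\tilde\Delta-2b$, then $\vec\chi\le\tilde\Delta-b$. This is the main theorem of [8]. Its proof needs $\Delta_b\ge2^{\Omega(b^2)}$, and the authors remark that a linear bound seems out of reach of their approach.
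* For $b=1$ and large degree, Harutyunyan, Kawarabayashi, Picasarri-Arrieta and Puig i Surroca [4] found all obstructions, both for $\tilde\Delta$ and for $\Delta^+$.

The $\Delta^+$ version for general $b$ is left open in [8]. That paper also lists two open problems for oriented graphs (that is, $\omega=1$) with large $\Delta^+$. One, from [7], is to prove $\vec\chi\le(1-\varepsilon)\Delta^+$. The other is merely to prove $\vec\chi\le\Delta^+-2$.

### New results

For an integer $\Delta$, call $D$ **$\Delta$-bounded** if $\Delta^+(D)\le\Delta$ or $\tilde\Delta(D)<\Delta+1$.

Let $T_{\Delta,b}$ be the complete digraph on $\Delta+1$ vertices with the arcs of $b$ vertex-disjoint directed triangles deleted. It has $\omega=\Delta-2b+1$ and $\vec\chi=\Delta-b+1$.

Write $\tau$ and $\nu$ for the vertex cover number and matching number of a graph, and set
$$f(b)=\max\{\tau(H): H\text{ is a triangle-free graph with }\nu(H)\le b\}.$$

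**Theorem 1.** *There is an absolute constant $C$ with the following property. Let $b\ge0$ and $\Delta\ge C(b+1)$ be integers, and let $D$ be $\Delta$-bounded.*

*(a) If $\omega(D)\le\Delta-2b$, then $\vec\chi(D)\le\Delta-b$. The same conclusion holds for $\omega(D)=\Delta-2b+1$, unless $D$ contains an induced copy of $T_{\Delta,b}$.*

*(b) If $D$ has no induced directed triangle, then $\omega(D)\le\Delta-f(b)$ already implies $\vec\chi(D)\le\Delta-b$. This condition on $\omega$ is best possible, even for undirected graphs, and $f(b)=2b-\Theta(\sqrt{b\log b})$.*

The linear threshold is optimal up to the value of $C$. As noted in [8], blowing up each vertex of a 5-cycle into a clique of size $2b+1$ gives $\Delta=6b+2$, $\omega=\Delta-2b$ and $\chi=\Delta-b+1$.

Part (b) gives the exact clique condition in Reed's theorem when $\Delta\ge C(b+1)$. In [8] that condition is described as known only up to an $o(b)$ term.

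**Corollary 2.** *There are $\varepsilon>0$ and $\Delta_0$ such that the following hold for all integers $\Delta\ge\Delta_0$.*

*(i) Every $\Delta$-bounded digraph satisfies $\vec\chi\le\max\{(1-\varepsilon)\Delta,\ \lceil(\Delta+\omega)/2\rceil\}$.*

*(ii) If $\Delta_{\min}\le\Delta$, then $\vec\chi\le\max\{(1-\varepsilon)\Delta,\ \lceil\Delta/2\rceil+\omega\}$. For every integer $w\ge(\frac12-\varepsilon)\Delta$, the maximum of $\vec\chi$ over digraphs with $\Delta_{\min}\le\Delta$ and $\omega\le w$ is exactly $\min\{\Delta+1,\lceil\Delta/2\rceil+w\}$.*

*(iii) Every digraph satisfies*
$$\vec\chi\le\lceil(1-\varepsilon)(\Delta^++1)+\varepsilon\omega\rceil\quad\text{and}\quad\vec\chi\le\lceil(1-\varepsilon)(\Delta_{\min}+1)+2\varepsilon\omega\rceil .$$

Part (i) solves both problems on oriented graphs mentioned above. It also proves the conjecture of [7] for large $\tilde\Delta$ and $\omega\ge(1-2\varepsilon)\tilde\Delta$. The full conjecture contains Reed's conjecture and is not proved here. Our constant $C$ is very large and has not been optimised.

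These results follow from one local-to-global theorem. Let $B(v)$ consist of $v$ and all vertices joined to $v$ by a digon. For $X\subseteq V(D)$, let $\chi_r(X)$ be the least number of acyclic sets *of size at most $r$* that partition $X$.

**Theorem 3.** *For every integer $r\ge2$ there are $\delta>0$ and $k_0$ such that the following holds for all integers $k\ge k_0$. Suppose that every vertex $v$ of $D$ satisfies*

1. *$d^+(v)\le(1+\delta)k$ or $d^-(v)<k$, and*
2. *$\chi_r(B(v))\le k$.*

*Then $\vec\chi(D)\le k$.*

For graphs, Molloy and Reed [10] proved such a principle with no restriction on class sizes, when the maximum degree exceeds $k$ by at most roughly $\sqrt k$.

### Method

We use a sparse–dense decomposition and treat each dense set as a clique of contracted colour classes. These ideas go back to [12, 10], and directed versions appear in [4, 8].

The main difficulty is that in-degrees are unbounded, which prevents a direct use of the Local Lemma. We build a linear order in which every vertex is reached by few short walks from later vertices. We then colour so that monochromatic arcs between contracted classes point forwards, after moving some sparse vertices later. Arcs that jump far forwards can be ignored. This step was suggested by the layering of digraphs of bounded out-degree in [3, Lemma 3.5].

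The dense sets are completed deterministically. This avoids the events of probability $2^{-\Theta(b^2)}$ used in [8].

Besides Chebyshev's inequality, the Chernoff bound, the symmetric Local Lemma and the Tutte–Berge formula, we use two theorems of Haxell. Let $H$ be a graph of maximum degree at most $d$, where $d\ge1$, together with a partition of its vertex set.

* **(H1)** [5] If every part has size at least $2d$, then some independent set contains one vertex from each part.
* **(H2)** [6] If $q\ge3d$ is an integer and every part has size at most $q$, then $H$ has a proper $q$-colouring in which no part contains two vertices of the same colour.

## 2. Small sets

The following lemma is a weak form of Gallai's theorem on small critical graphs. See Stehlík [14] and Sebő [13] for versions for digraphs and hereditary hypergraphs. The proof uses an exchange argument of the same kind.

**Lemma 4.** *Let $r\ge2$. If $\chi_r(B(v))\le k$ for every vertex $v$, then $\chi_r(X)\le k$ whenever $|X|\le3k/2$.*

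*Proof.* Let $X$ be a minimal counterexample, so $\chi_r(X)=k+1$. Call a partition attaining this value *optimal*. By minimality, every $y\in X$ is a singleton class of some optimal partition. Every $x\in X$ lies in an acyclic pair $\{x,y(x)\}\subseteq X$, since otherwise $X\subseteq B(x)$.

Take an optimal partition $\mathcal P$ with the fewest singletons. As $|X|\le3k/2$, more than half of its classes are singletons. If $\{x\}\in\mathcal P$, then the class of $y(x)$ has size exactly 2. Otherwise, moving $y(x)$ to the class of $x$ would reduce the number of classes or of singletons.

Hence there are two singletons $\{x\},\{x'\}$ for which $y(x)$ and $y(x')$ lie in the same class. We have $y(x)=y(x')=:y$, as otherwise three classes could be replaced by two.

Let $\mathcal P'$ be an optimal partition containing $\{y\}$. Form a graph on $X$ by joining two vertices when they share a class of $\mathcal P$ or of $\mathcal P'$. By optimality, the two partitions have equally many classes in each component. Suppose $x$ and $y$ were in different components. Using $\mathcal P'$ on the component of $y$, using $\mathcal P$ elsewhere, and merging $\{x\}$ with $\{y\}$ would give $k$ classes. So $x$, and likewise $x'$, lies in the component of $y$.

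We can therefore take a shortest path $x=v_0,\dots,v_\ell$ from $x$ to another vertex whose $\mathcal P$-class does not have size 2. Its edges come alternately from $\mathcal P'$ and $\mathcal P$, and the first and last come from $\mathcal P'$. In $\mathcal P$, replace the classes $\{v_0\},\{v_1,v_2\},\dots,\{v_{\ell-2},v_{\ell-1}\}$ by $\{v_0,v_1\},\dots,\{v_{\ell-1},v_\ell\}$, and delete $v_\ell$ from its old class. This reduces the number of classes or of singletons, a contradiction. ∎

## 3. Proof of Theorem 3

Set
$$\eta=\frac1{1000r},\quad \xi=\frac{\eta^{12}}4,\quad L=\frac{25}\xi,\quad p=\frac{\eta^4}L,\quad \sigma=\frac{\xi^2p^2}4,\quad \gamma=\frac{\xi^2}{256},\quad \delta=\frac{\sigma\gamma}8,$$
and let $k$ be sufficiently large in terms of $r$.

Vertices of in-degree less than $k$ can be deleted and coloured greedily at the end. We may therefore assume that $\Delta^+(D)\le(1+\delta)k$.

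### 3.1 Decomposition

A *core* is a nonempty set $K$ of at most $k$ vertices, each of which has at least $(1-\eta^{12})k$ out-neighbours in $K$. Fix a maximal family $(K_i)$ of pairwise disjoint cores, and call their elements *core vertices*. Put
$$A_i=\{v:|N^+(v)\cap K_i|\ge(1-\eta)k\},\qquad S=V(D)\setminus\bigcup_iA_i.$$
Then $K_i\subseteq A_i$, and the out-degree bound shows that the sets $A_i$ are disjoint. The vertices of $A_i\setminus K_i$ are the *satellites* of $K_i$. By maximality, $S$ contains no core.

An arc is *internal* if it goes from $A_i$ to $K_i$ for some $i$, and *external* otherwise. Every arc with an end in $S$ is external. Define weights $\lambda$ by the following table, and extend them additively to sets.

| type of $u$ | $\lambda(u)$ | external arcs leaving $u$ |
|---|---|---|
| core vertex | $\eta^6$ | at most $2\eta^{12}k$ |
| satellite | $\eta$ | at most $2\eta k$ |
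| vertex of $S$ | $1$ | at most $2k$ |

Let $w_j(u,v)$ be the number of directed walks of length $j$ from $u$ to $v$ that use only external arcs. We call these *external walks*. Let $\kappa(u)=\eta^{-6}$ for core vertices and $\kappa(u)=1$ otherwise. Define
$$M(u,v)=\kappa(u)w_1(u,v)+\frac{w_2(u,v)}{2k}+\frac{w_3(u,v)}{4k^2}.$$
Summed over $v$, each of the three terms is at most $2k\lambda(u)$. Hence
$$\sum_vM(u,v)\le6k\lambda(u).\tag{1}$$

### 3.2 The order

**Lemma 5.** *There is a partition of $V(D)$ into acyclic sets, called units, with a numbering $\pi$ of the units by $1,2,\dots$, such that the following hold. Here $\pi(v)$ denotes the number of the unit containing $v$.*

*(a) For each $i$ there is a set $X_i$ with $K_i\subseteq X_i\subseteq A_i$ and $|X_i\setminus K_i|\le\eta^2k$ that is a union of at most $k$ units, each of size at most $r$. All other units are singletons.*

*(b) If $u\in A_i\setminus X_i$ and $v\in X_i$, then $\pi(u)<\pi(v)$.*

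*(c) Every unit $U$ satisfies $\sum_{u:\,\pi(u)\ge\pi(U)}\sum_{v\in U}M(u,v)\le12k\lambda(U)$.*

*Proof.* We number the units one at a time. Let $R$ be the set of vertices not yet numbered. Initially every index $i$ is *closed*. No vertex of $K_i$ will be numbered while $i$ is closed.

At the start of each step, *open* every closed index $i$ for which $R$ contains at most $\eta^2k$ satellites of $K_i$. On opening $i$, set $X_i=R\cap A_i$ and use Lemma 4 to partition $X_i$ into at most $k$ acyclic units of size at most $r$.

The following sets are now *available*:

* the unnumbered units of the sets $X_i$ with $i$ open;
* the singletons $\{v\}\subseteq R$ for which $v\in S$, or $v$ is a satellite of some $K_i$ with $i$ closed.

They partition $R'=R\setminus\bigcup_{i\text{ closed}}K_i$. If $i$ is closed, the satellites of $K_i$ in $R'$ have total weight at least $\eta^3k\ge\lambda(K_i)$. Thus $\lambda(R)\le2\lambda(R')$. By (1),
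$$\sum_{U\text{ available}}\ \sum_{u\in R}\sum_{v\in U}M(u,v)\le6k\lambda(R)\le\sum_{U\text{ available}}12k\lambda(U).$$
So, while $R\neq\emptyset$, some available $U$ satisfies $\sum_{u\in R}\sum_{v\in U}M(u,v)\le12k\lambda(U)$. Give it the next number. Properties (a)–(c) follow from the construction. ∎

We identify $s\in S$ with the unit $\{s\}$. Every unit has $\lambda(U)\le1$. Call a vertex $u$ *late for $U$* if $\pi(u)\ge\pi(U)$. Property (c) has two consequences.

* **(O1)** At most $12k\lambda(U)$ external arcs go from a vertex late for $U$ to $U$. At most $12\eta^6k$ of them start at core vertices.
* **(O2)** At most $24k^2$ external walks of length 2, and at most $48k^3$ of length 3, go from a vertex late for $U$ to $U$.

For $s\in S$, let $h(s)$ be the least integer $j\ge\pi(s)$ such that at most $\xi k$ in-neighbours $u$ of $s$ have $\pi(u)>j$. For $v\notin S$, put $h(v)=\pi(v)$. The minimality of $h(s)$ gives:

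* **(O3)** If $\pi(s)<\pi(U)\le h(s)$, then more than $\xi k$ in-neighbours of $s$ are late for $U$.

For $s\in S$, define
$$g(s)=\max\{h(u):u\in N^-(s)\cup\{s\}\},$$
$$N_s=\{\text{units }U: U\cap N^+(s)\ne\emptyset,\ \pi(U)\le g(s)\}.$$
Clearly $|N_s|\le(1+\delta)k$. If $s$ is coloured in the final greedy step, it will only have to avoid the colours on $N_s$.

**Lemma 6.** *Every unit $U$ belongs to $N_s$ for at most $84k^3$ vertices $s\in S$.*

*Proof.* Suppose $U\in N_s$, and choose $u\in N^-(s)\cup\{s\}$ with $h(u)\ge\pi(U)$. Either $u$ is late for $U$, or $u\in S$ and, by (O3), $u$ has an in-neighbour that is late for $U$. In both cases $s$ is the penultimate vertex of an external walk of length at most 3 from a late vertex to $U$. Now apply (O1) and (O2). ∎

### 3.3 An auxiliary graph

We define an undirected graph whose vertices are called *tokens*. There are three kinds.

* Every unit $U$ is a token, with position $\pi(U)$.
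* For each $i$, add empty *dummy* tokens to the units of $X_i$, to form a set $Q_i$ of exactly $k$ tokens.
* Each $s\in S$ has a second token $s^*$, also with vertex set $\{s\}$. Its position $\pi(s^*)$ lies in $(h(s),h(s)+\frac12)$. These positions are chosen distinct.

Units and dummies are called *low* tokens. Low tokens that are not vertices of $S$ are called *dense*. Let $P_i\subseteq Q_i$ consist of the dummies of $Q_i$ and the units contained in $K_i$. The members of the sets $P_i$ are called *pure*. By Lemma 5(a),
$$|Q_i\setminus P_i|\le\eta^2k.$$

The graph $F$ has the following edges.

* Join $s$ to $s^*$ for each $s\in S$.
* Join tokens $x,y$ that are not in a common $Q_i$ if $\pi(x)>\pi(y)$ and $D$ has an arc from a vertex of $x$ to a vertex of $y$.

By Lemma 5(b), every arc that gives rise to an edge of $F$ is external. Let $F^+$ be obtained from $F$ by making each $Q_i$ a clique. Put $t_i(x)=|N_F(x)\cap P_i|$.

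**Lemma 7.**

*(a) A dense token has at most $k/50$ low neighbours in $F$. A pure token has at most $\eta^5k$.*

*(b) The graph $F^+$ has maximum degree at most $Lk$.*

*(c) If $s\in S$ and $x\in\{s,s^*\}$, then $t_i(x)\le|N^+(s)\cap K_i|+12\eta^6k$.*

*(d) Every token $x$ satisfies $t_i(x)\le(1-\eta+12\eta^6)k$ for all $i$, and $\sum_it_i(x)\le2k$.*

*Proof.* Dummies are isolated in $F$ and have degree $k-1$ in $F^+$. So we consider only the other tokens.

(a) A unit $U$ has at most $2k\lambda(U)$ earlier low neighbours. By (O1), it has at most $12k\lambda(U)$ later ones. We have $\lambda(U)\le r\eta$ if $U$ is dense, and $\lambda(U)\le r\eta^6$ if $U$ is pure. Since $14r\eta<1/50$, both bounds follow.

(b) Let $x$ be a token whose vertex set is the unit $U$, so that $\pi(x)\ge\pi(U)$. External arcs starting in $U$ account for at most $4k$ neighbours. Arcs into $U$ from vertices late for $U$ account for at most $24k$.

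Any other neighbour arising from an arc into $U$ is a token $s^*$ with $\pi(s)<\pi(U)\le h(s)$. By (O3) and (O2), there are at most $24k/\xi$ of these. The remaining edges contribute at most $k$ neighbours. The total is at most $29k+24k/\xi\le Lk$.

(c) A pure neighbour of $x$ contains either an out-neighbour of $s$, or an in-neighbour of $s$ that is a core vertex late for $s$. By (O1), there are at most $12\eta^6k$ neighbours of the second kind, over all $i$ together.

(d) For dense tokens, use (a). For the tokens of $s\in S$, use the proof of (c), together with $|N^+(s)\cap K_i|<(1-\eta)k$ and $d^+(s)\le(1+\delta)k$. ∎

Say that tokens $x,y$ *compete* if $t_i(x)\ge\eta k/8$ and $t_i(y)\ge\eta k/8$ for some $i$. For a given $x$, Lemma 7(d) shows that at most $16/\eta$ indices $i$ have $t_i(x)\ge\eta k/8$. For a given $i$, Lemma 7(a) gives $\sum_{y\text{ low}}t_i(y)\le\eta^5k^2$, so at most $8\eta^4k$ low tokens have $t_i(y)\ge\eta k/8$. Therefore
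$$\text{every token competes with at most }128\eta^3k\le\eta^2k\text{ low tokens.}\tag{2}$$

Two distinct tokens are *compatible* if they are non-adjacent in $F^+$ and do not compete. For a set $N$ of units, write $N^*=N\cup\{u^*:u\in N\cap S\}$.

**Lemma 8.** *Let $s\in S$, and let $N\subseteq N_s$ have size $k$. Then $N^*$ contains at least $\xi^2k^2/2$ compatible pairs.*

*Proof.* For $U\in N$, put $\hat U=U^*$ if $U\in S$, and $\hat U=U$ otherwise. Call $U$ *poor* if $\hat U$ is compatible with fewer than $\xi k$ members of $N$. If at least $\xi k$ members of $N$ are not poor, we are done. So suppose that the set $W$ of poor units has $|W|>(1-\xi)k$.

First suppose that $W$ contains a dense unit $U$. By Lemma 7(a) and (2), at most $(\xi+1/50+\eta^2)k$ members of $N$ are compatible with $U$, adjacent to it in $F$, or compete with it. Hence $U$ lies in some $Q_i$, and $|N\cap Q_i|>k/2$. It follows that $W$ contains a unit of $P_i$. The same count for this pure unit gives $|N\cap Q_i|\ge(1-\xi-\eta^5-\eta^2)k$. Thus
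$$|N^+(s)\cap K_i|\ge|N\cap P_i|\ge(1-\xi-\eta^5-2\eta^2)k\ge(1-\eta)k,$$
which contradicts $s\in S$.

So $W\subseteq S$. Let $u\in W$, and let $c_u\le\eta^2k$ be the number of low tokens that compete with $u^*$. Consider a member of $W\setminus\{u\}$ that is not an out-neighbour of $u$. It is compatible with $u^*$, or competes with $u^*$, or is an in-neighbour of $u$ with position greater than $h(u)$. The first and third cases each occur at most $\xi k$ times. Hence
$$|N^+(u)\cap W|\ge|W|-1-2\xi k-c_u\ge(1-4\xi)k-c_u.\tag{3}$$
By (3) and Lemma 7(c), for every $i$ we have
$$t_i(u^*)\le(\delta+4\xi+\eta^2+12\eta^6)k<\eta k/8.$$
So in fact $c_u=0$. Since $4\xi=\eta^{12}$, inequality (3) now says that $W$ is a core contained in $S$, a contradiction. ∎

### 3.4 A random independent set

*Activate* each token independently with probability $p/k$. Let $I$ be the set of active tokens $x$ that satisfy both of the following conditions.

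* **(K1)** No neighbour of $x$ in $F^+$ is active.
* **(K2)** For every $i$ with $t_i(x)>0$, the sum of $t_i(z)$ over all active $z\ne x$ with $t_i(z)\le t_i(x)$ is at most $\eta k/4$.

The set $I$ is independent in $F^+$. Whether $x\in I$ depends only on the activations of tokens within distance 3 of $x$ in $F^+$.

**Lemma 9.**

*(a) In every outcome and for every $i$, at least $\eta k/2$ tokens of $P_i$ have no $F$-neighbour in $I$.*

*(b) For $N$ as in Lemma 8, $\mathbb P(|I\cap N^*|\ge2)\ge\sigma$.*

*Proof.* (a) If $t_i$ is not identically zero on $I$, apply (K2) to a token of $I$ that maximises $t_i$. With Lemma 7(d), this gives
$$\sum_{x\in I}t_i(x)\le(1-3\eta/4+12\eta^6)k.$$
The claim follows because $|P_i|\ge(1-\eta^2)k$.

(b) Fix a compatible pair $\{x,y\}\subseteq N^*$, and condition on both tokens being active. The probability that another token of $N^*\cup N_{F^+}(x)\cup N_{F^+}(y)$ is active is at most $(2+2L)p\le4\eta^4$.

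Fix $i$ with $t_i(x)>0$. Since $x$ and $y$ do not compete, $y$ contributes less than $\eta k/8$ to the sum in (K2) for $x$. Let $Z$ be the contribution of all other tokens. Lemma 7(b) gives $\sum_zt_i(z)\le Lk^2$. Each summand of $Z$ is at most $t_i(x)$, so
$$\mathbb EZ\le Lpk=\eta^4k\le\eta k/16,\qquad \operatorname{Var}Z\le t_i(x)\,\eta^4k.$$
By Chebyshev's inequality, $\mathbb P(Z>\eta k/8)\le256\eta^2t_i(x)/k$. Summing over $i$ and using Lemma 7(d), we see that $x$ violates (K2) with probability at most $512\eta^2$. The same holds for $y$.

Now remove the conditioning. Since $4\eta^4+1024\eta^2<1/2$, we obtain
$$\mathbb P\bigl(I\cap N^*=\{x,y\}\bigr)\ge\frac{p^2}{2k^2}.$$
These events are disjoint for different pairs. Lemma 8 now gives the bound $\xi^2p^2/4=\sigma$. ∎

### 3.5 The colouring

We colour the low tokens with colours $1,\dots,k$ in three steps. Each vertex then takes the colour of its unit.

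**Step 1: creating repeated colours.** Let $m=\lfloor\gamma k\rfloor$. Run the experiment of §3.4 independently $m$ times, obtaining sets $I_1,\dots,I_m$. For a unit $U$, let $n_U$ be the total number of activations of its one or two tokens.

For each $s\in S$ with $|N_s|\ge k$, fix a set $\Gamma_s\subseteq N_s$ of size $k$, and put
$$Y_s=|\{c:|I_c\cap\Gamma_s^*|\ge2\}|,\qquad Z_s=\sum_{U\in\Gamma_s}\max\{n_U-1,0\}.$$
Lemma 9(b) and the Chernoff bound give $\mathbb P(Y_s\le\sigma m/2)\le e^{-\sigma m/8}$.

Put $\mu=2mp/k$. The variables $n_U$ are independent, and $\mathbb P(n_U=j)\le\mu^j/j!$. Hence
$$\mathbb E\,e^{\max\{n_U-1,0\}}\le1+\sum_{j\ge2}\frac{e^{j-1}\mu^j}{j!}\le1+2\mu^2.$$
As $2\mu^2k\le8p^2\gamma m=\sigma m/8$, we get $\mathbb Ee^{Z_s}\le e^{\sigma m/8}$. By Markov's inequality, $\mathbb P(Z_s\ge\sigma m/4)\le e^{-\sigma m/8}$.

Since $\sigma m/4\ge\delta k$, the bad event $Y_s-Z_s\le\delta k$ has probability at most $2e^{-\sigma m/8}$. It depends only on tokens within distance 3 of $\Gamma_s^*$ in $F^+$. By Lemmas 6 and 7(b), it is mutually independent of all but at most
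$$2k\,(Lk+1)^6\cdot84k^3=O_r(k^{10})$$
other bad events. For large $k$, the Local Lemma gives an outcome in which no bad event occurs. Fix such an outcome.

For each low token $U$, consider the pairs $(x,c)$ with $x\in I_c$, where $x=U$ or, if $U\in S$, $x=U^*$. If there is such a pair, select one, give $U$ colour $c$, and put $x$ into a set $J_c$. Each $J_c\subseteq I_c$ is independent in $F^+$.

At most $Z_s$ pairs belonging to units of $\Gamma_s$ are discarded. Two tokens in the same $J_c$ never represent the same unit, since $u$ and $u^*$ are adjacent. So at least $Y_s-Z_s>\delta k$ colours appear at least twice on $\Gamma_s$. Since $|N_s|\le(1+\delta)k$,
$$\text{every extension of this colouring uses fewer than }k\text{ colours on }N_s.\tag{4}$$
Statement (4) holds trivially when $|N_s|<k$. Thus it holds for every $s\in S$.

**Step 2: completing the dense tokens.** For $c=1,\dots,m$ in turn, do the following. For each $i$ with $Q_i\cap J_c=\emptyset$, let $W_i$ be the set of currently uncoloured tokens of $P_i$ with no $F$-neighbour in $I_c$. Each colour has been used at most once on $Q_i$, so Lemma 9(a) gives
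$$|W_i|\ge\eta k/2-m\ge2\eta^5k.$$
By Lemma 7(a) and (H1), we can choose one token from each $W_i$ so that the chosen tokens are independent in $F$. Give them colour $c$ and add them to $J_c$. The set $J_c$ remains independent in $F^+$.

Afterwards, each $Q_i$ has exactly $k-m$ uncoloured tokens. The uncoloured dense tokens induce a subgraph of $F$ of maximum degree at most $k/50$. Partition them according to the sets $Q_i$, with singleton parts for those in no $Q_i$. Since $k-m\ge3k/50$, (H2) colours them with the colours $m+1,\dots,k$. Call the resulting colour classes $J_{m+1},\dots,J_k$.

All dense tokens are now coloured, and every $J_c$ is independent in $F^+$. Each coloured unit $U$ has exactly one token in $\bigcup_cJ_c$. Let $\rho(U)$ be the position of that token.

**Step 3: the remaining vertices.** Call the uncoloured vertices of $S$ *leftover*. Assign them distinct numbers $\rho(s)\in(g(s)+\frac12,g(s)+1)$. In increasing order of $\rho$, give each leftover vertex $s$ a colour not currently used on $N_s$. This is possible by (4).

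**Verification.** The values of $\rho$ are distinct. Suppose that an arc $uv$ goes from a unit $U$ to a unit $U'$ with $\rho(U)>\rho(U')$. We show that $U$ and $U'$ have different colours.

* Suppose neither is leftover. Their tokens in $\bigcup_cJ_c$ are adjacent in $F^+$, so their colours differ.
* Suppose $u$ is leftover. Then $\pi(U')\le\rho(U')<g(u)+1$, so $U'\in N_u$. Also, $U'$ was coloured before $u$. So their colours differ.
* Suppose only $v$ is leftover. Then $\rho(U)<h(u)+\frac12\le g(v)+\frac12<\rho(U')$, so this case cannot occur.

Thus $\rho$ strictly increases along every monochromatic arc between distinct units. As each unit is acyclic, there is no monochromatic directed cycle. This proves Theorem 3. ∎

## 4. Proof of Theorem 1

Take $\delta$ and $k_0$ from Theorem 3 with $r=3$. Choose $C\ge\max\{4,k_0+1\}$ with $(1+\frac1{C-1})^2\le1+\delta$. Put $k=\Delta-b$. Then $k\ge(C-1)(b+1)$, so $k\geq k_0$ and
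$$\Delta\le(\Delta+1)^2/k\le(1+\delta)k.$$
If $\tilde\Delta(D)<\Delta+1$ and $d^-(v)\ge k$, then $d^+(v)<(\Delta+1)^2/k$. Hence every $\Delta$-bounded digraph satisfies condition 1 of Theorem 3. It also satisfies $|B(v)|\le\Delta+1$ for all $v$.

Suppose that $\vec\chi(D)>k$. By Theorem 3, some set $X=B(v)$ has $\chi_3(X)\ge k+1$. Write $|X|=\Delta+1-a$, where $a\ge0$. Let $H$ be the graph on $X$ whose edges are the pairs *not* joined by a digon. For $Y\subseteq X$, define the *saving* $\operatorname{sv}(Y)=|Y|-\chi_3(Y)$. Then
$$\nu(H[Y])\le\operatorname{sv}(Y),\qquad \operatorname{sv}(X)\le b-a,\qquad \tau(H)\ge\Delta+1-a-\omega(D).\tag{5}$$

By the Tutte–Berge formula, every graph $H$ has a vertex set $R$ such that the components $H_j$ of $H-R$, of orders $n_j$, satisfy
$$\nu(H)=|R|+\sum_j\lfloor n_j/2\rfloor,\qquad \tau(H)\le|R|+\sum_j\tau(H_j).\tag{6}$$

### Part (a)

Assume that $\omega(D)\le\Delta-2b+1$. By (5),
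$$2b-a\le\tau(H)\le2\nu(H)\le2\operatorname{sv}(X)\le2b-2a.$$
So $a=0$, $\nu(H)=\operatorname{sv}(X)=b$ and $\tau(H)=2b$. In (6) we have $\tau(H_j)\le n_j-1\le2\lfloor n_j/2\rfloor$. The equality $\tau(H)=2\nu(H)$ therefore forces $R=\emptyset$ and makes every $H_j$ a complete graph of odd order.

Suppose some $H_j$ contained a triple that is acyclic in $D$. Take this triple, a perfect matching of the rest of $H_j$, and maximum matchings of the other components. Together they give $\operatorname{sv}(X)\ge b+1$, a contradiction.

Each $V(H_j)$ induces an oriented graph in $D$, and every oriented graph on at least four vertices has an acyclic triple. So each $V(H_j)$ is a single vertex or induces a directed triangle. There are exactly $b$ triangles, since $\nu(H)=b$. Hence $D[X]\cong T_{\Delta,b}$. In particular $\omega(D)=\Delta-2b+1$, and both assertions of (a) follow.

### Part (b)

Adding a disjoint edge or a disjoint 5-cycle to an extremal graph shows that
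$$f(j+1)\ge f(j)+1,\qquad f(j+2)\ge f(j)+3.$$
Assume that $D$ has no induced directed triangle. We prove by induction on $|Y|$ that $\tau(H[Y])\le f(\operatorname{sv}(Y))$ for all $Y\subseteq X$.

If $H[Y]$ is triangle-free, this follows from (5). Otherwise, let $Z$ be a triangle of $H[Y]$. It is acyclic in $D$, so $\operatorname{sv}(Y\setminus Z)\le\operatorname{sv}(Y)-2$. Therefore
$$\tau(H[Y])\le3+f(\operatorname{sv}(Y)-2)\le f(\operatorname{sv}(Y)).$$
If $\omega(D)\le\Delta-f(b)$, then (5) gives the contradiction
$$f(b)+1-a\le\tau(H)\le f(b-a)\le f(b)-a.$$

*Sharpness.* Let $H$ now be a graph attaining $f(b)$. Using (6), replace it by the disjoint union of $|R|$ edges and the components $H_j$ with $n_j\ge2$. This graph still attains $f(b)$ and has at most $3b$ vertices. Add isolated vertices until there are $\Delta+1$ vertices, and take the complement. The resulting graph has maximum degree $\Delta$, clique number $\Delta+1-f(b)$, and chromatic number at least $\Delta+1-b$.

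*Asymptotics.* By [1, 9], the least independence number of a triangle-free graph on $n$ vertices is $\Theta(\sqrt{n\log n})$. Taking $n=2b+1$ gives $f(b)\ge2b-O(\sqrt{b\log b})$.

For the upper bound, put $\psi(x)=\sqrt{x\log(x+1)}$. This function is subadditive, because $\psi(x)/x$ is decreasing. Let $H$ be triangle-free with $\nu(H)\le b$, and put $\nu_j=\lfloor n_j/2\rfloor$ in (6). For a small absolute constant $c>0$,
$$\tau(H_j)\le2\nu_j-c\,\psi(\nu_j).$$
This is clear for $n_j\le2$. For $n_j\ge3$, the independence number $\alpha_j$ of $H_j$ is at least 2, so $\tau(H_j)\le2\nu_j-\alpha_j/2$ and [1] applies.

We may also assume that $c\,\psi(x)\le x$ for all $x\ge0$. Apply this to $x=|R|$ and $x=b-\nu(H)$. Then (6) and subadditivity give $\tau(H)\le2b-c\,\psi(b)$. ∎

## 5. Proof of Corollary 2

Take $\varepsilon=1/(2C)$ and $\Delta_0=4C$.

**(i)** If $\omega=\Delta+1$, use the greedy bound. Otherwise, apply Theorem 1(a) with
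$$b=\min\{\lfloor(\Delta-\omega)/2\rfloor,\ \lfloor\Delta/C\rfloor-1\},$$
and note that $\lfloor\Delta/C\rfloor-1\ge\varepsilon\Delta$.

**(ii)** We use a reduction from [11, 7]. Let $\Delta_{\min}(D)\le\Delta$, and put $X=\{v:d^+(v)\le\Delta\}$ and $Y=V(D)\setminus X$. Form $D'$ by reversing the arcs inside $Y$, deleting the arcs from $Y$ to $X$, and turning each arc from $X$ to $Y$ into a digon.

Then $\Delta^+(D')\le\Delta$ and $\omega(D')\le2\omega(D)$. A directed cycle of $D$ lies in $X$, lies in $Y$, or uses an arc from $X$ to $Y$. So $\vec\chi(D)\le\vec\chi(D')$, and the upper bound follows from (i).

For the exact value, fix $w\ge1$ and put $q_d=\min\{d+1,\lceil d/2\rceil+w\}$. When $w\ge(\frac12-\varepsilon)\Delta$, the bound just proved and the greedy bound give $\vec\chi\le q_\Delta$, and we have $\Delta\le4w$. It therefore suffices to construct, for $0\le d\le4w$, a digraph $D_d$ with $\Delta_{\min}\le d$, $\omega\le w$ and $\vec\chi\ge q_d$.

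Let $D_0$ be a single vertex. For $d\ge1$, write $q=q_d$ and define a digraph $T$ as follows.

* If $q\le2w$, let $T$ be the complete digraph on $q$ vertices.
* Otherwise, take the complete digraph on $2w$ vertices and blow up $q-2w\le w$ of its vertices into directed triangles.

In both cases $\vec\chi(T)=q$ and $|V(T)|\le d+1$. Without splitting a triangle, partition $V(T)$ into sets $X,Y$, each of biclique number at most $w$.

For every $x\in X$ and $y\in Y$, delete the arc $yx$ and add a new copy of $D_{d-1}$. Add all arcs from $y$ to this copy, and all arcs from this copy to $x$. Call the result $D_d$.

Vertices of $X$ have out-degree at most $d$, and vertices of $Y$ have in-degree at most $d$. In each copy, both degrees increase by one. No digon is created. So $\Delta_{\min}(D_d)\le d$ and $\omega(D_d)\le w$.

Suppose $D_d$ had a colouring with $q-1$ acyclic classes. Since $q_{d-1}\ge q-1$, each copy of $D_{d-1}$ would use every colour. Then any $x\in X$ and $y\in Y$ would have different colours, as otherwise there would be a monochromatic directed triangle. This would give $\vec\chi(T)\le q-1$, a contradiction.

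**(iii)** Let $D$ be nonempty, and put $\Delta=\Delta^+(D)$ and $x=\Delta+1-\omega(D)$. Then $0\le x\le\Delta$, and the first claimed bound equals $\Delta+1-\lfloor\varepsilon x\rfloor$.

If $\varepsilon x<1$, this is the greedy bound. Otherwise, put $b=\lfloor\varepsilon x\rfloor-1$. Then $C(b+1)\le\Delta$ and $x\ge2b+1$, so Theorem 1(a) gives $\vec\chi(D)\le\Delta-b$, as required. The second bound follows from the first by the reduction in (ii). ∎
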